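# DISTANCES IN CRITICAL CLUSTERS OF RANDOM WALK TRACES

Claude

*Autonomous unpublished manuscript*

We show that in every network, distances within a cluster of the loop soup of intensity $1/2$ are at most the square root of the total duration of its loops, up to logarithmic factors. For the critical clusters in $\mathbb Z^d$, the chemical distance exponent is therefore at most $(d+2)/4$. This gives $5/4$, $3/2$ and $7/4$ in dimensions three, four and five.

**1. Introduction.** Consider a connected, locally finite network $(G,c)$ whose random walk is transient, possibly because it is killed on a finite set $\partial$ of *grounded* vertices. Replace each edge by a unit interval, and the walk by the corresponding Brownian motion on this *cable system*. The *loop soup* is the Poisson process of loops of this motion, taken here at intensity $1/2$. On $\mathbb Z^d$, $d\ge3$, that intensity is critical for percolation [6, 13]. A *cluster* is a connected component of the union of the traces of the loops. How long is the shortest path between two points of a cluster? We show that if the loops of the cluster last for a total time $W$, then the answer is at most about $\sqrt W$, whatever the network.

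Benjamini, Gurel-Gurevich and Lyons [1] proved that a single trace is recurrent in every network, and asked how fast the effective resistance grows along it. Bounds for resistance and distance in lattice traces go back to Burdzy and Lawler [2]. For a single trace, no upper bound better than linear can hold in all networks: in $\mathbb Z^5$, a positive fraction of the steps are cut edges. For the critical union of traces, our result gives a square-root bound on the distance, and hence on the resistance with unit conductances.

In $\mathbb Z^d$ with $d=3,4,5$, much is known about these clusters as subsets of space. A cluster of Euclidean size $N$ has about $N^{(d+2)/2}$ vertices [3, 9], as Werner [16] predicted, and the clusters have a scaling limit [5]. Much less is known about their intrinsic, or *chemical*, distance. Cut edges give the lower bound $d/2-1$ for its exponent [4]. The explicit upper bounds that we know of come from a random walk path inside the cluster. They are $2$ for $d=4,5$ and, after loop erasure, $5/3$ for $d=3$ [12]. We prove that, with overwhelming probability, a cluster that reaches Euclidean distance $N$ does so within
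$$CN^{(d+2)/4}\log N$$
steps. The square root in our general bound cannot be improved. It is attained on a path, and also in $\mathbb Z^d$ for $d>6$, where intrinsic balls grow quadratically [10, 11].

By a theorem of Lupu [13], the clusters are the sign clusters of the Gaussian free field $\phi$ on the cable system. Our argument applies as well to the slightly supercritical sets $\{\phi>-h\}$. For every $d\ge3$, it shows that an annulus of size $N$ in a grounded box is crossed in $O(N/\sqrt h)$ steps, with no logarithm, as soon as $h^2N^{d-2}$ is large.

The proof uses the exploration martingale of Lupu and Werner [14] and Ding and Wirth [8]. The idea of bounding distances through the variance revealed by successive layers is due to Ding and Li [7] and Ding and Wirth [8], who used it in the plane. Ding and Wirth remark that their method can give some nontrivial bound for $d\ge3$, but state none. What we add is an exact differential form of the argument, which needs no estimates on the graph, and the resulting comparison of a cluster's distances with its own duration.

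We do not determine the true exponent for $d=3,4,5$. Nor does the method apply to a single trace without the other loops. In particular, it leaves open whether the trace of planar simple random walk reaches distance $N$ by a path of length $N^{1+o(1)}$.

**2. Proof.** Write $g(x,y)$ for the expected number of visits to $y$ by the walk from $x$, divided by the total conductance at $y$. The field $\phi$ is centered Gaussian with covariance $g$ on the vertices. On an edge $e$, it is the linear interpolation plus an independent standard Brownian bridge divided by $\sqrt{c(e)}$. We denote its covariance on the whole cable system by $g$ as well. We write $c(x)$ for the conductance of the edge containing the point $x$, so that a piece of length $l$ of that edge has resistance $l/c(x)$.

Lupu [13] coupled $\phi$ with the loop soup so that the clusters are the components of $\{\phi\ne0\}$ and the total local time is $\phi^2/2$. Thus, up to a constant factor, the time spent by the loops in a set $A$ is
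$$W(A):=\int_A c(x)\phi(x)^2\,dx .$$
He also showed that the probability that two vertices $o,z\notin\partial$ lie in the same cluster is
$$\mathbf P[o\leftrightarrow z]=\frac2\pi\arcsin\rho(o,z),\qquad \rho(o,z):=\frac{g(o,z)}{\sqrt{g(o,o)g(z,z)}}. \tag{2.1}$$

Let $K(o)$ be the cluster of $o$. When $o\leftrightarrow z$, let $D(o,z)$ be the length of a shortest path from $o$ to $z$ in $K(o)$. Let $B(o,z)$ be the set of points of $K(o)$ within intrinsic distance $D(o,z)$ of $o$.

THEOREM 2.1. *In every network as above, for all distinct vertices $o,z\notin\partial$,*
$$\mathbf E\left[\exp\left(\frac{D(o,z)^2}{8\,W(K(o))}\right);\ o\leftrightarrow z\right]\le\sqrt{\rho(o,z)}. \tag{2.2}$$
*Also, for all $s>0$,*
$$\mathbf P\big[o\leftrightarrow z,\ D(o,z)^2>12\,s\,W(B(o,z))\big]\le 3e^{-s}. \tag{2.3}$$

By (2.1) and Jensen's inequality, (2.2) implies that the conditional mean of $D(o,z)^2/W(K(o))$ given $o\leftrightarrow z$ is at most $4+4\log(1/\rho(o,z))$.

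The remaining statements concern unit conductances. Let $H$ be a union of $m$ closed edges. Put
$$\gamma:=\max\{g(x,x);\ x\text{ a vertex of }H\},\qquad T:=\int_H\int_H g(x,y)\,dx\,dy .$$
Write $|A|$ for the total length of a set $A$.

THEOREM 2.2. *Let $c\equiv1$ and $s>0$. With probability at least $1-20m^2e^{-s}$, all vertices $o\leftrightarrow z$ with $B(o,z)\subset H$ satisfy*
$$D(o,z)\le 6s\,\min\Big\{\big((1+\gamma)\,|B(o,z)|\big)^{1/2},\ \big((1+\gamma)\,T\big)^{1/4}\Big\}.$$

Let $Q_N$ be the box $[-N,N]^d$ in $\mathbb Z^d$, and let $\partial Q_N$ be its set of boundary vertices.

COROLLARY 2.1. *For $d\ge3$ and $a>0$, there is a constant $C$ such that the following hold for all $N\ge2$.*

(i) *In $\mathbb Z^d$,*
$$\mathbf P\big[D(0,\partial Q_N)>CN^{(d+2)/4}\log N\ \big|\ 0\leftrightarrow\partial Q_N\big]\le N^{-a}.$$

(ii) *In $Q_N$ with $\partial Q_N$ grounded, with probability at least $1-N^{-a}$, all vertices $o\leftrightarrow z$ satisfy $D(o,z)\le CN^{(d+2)/4}\log N$.*

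(iii) *In $\mathbb Z^d$, for $z\in\partial Q_N$ and every integer $L\ge2N$,*
$$\mathbf P\big[D(0,z)>CL^{(d+2)/4}\log L\ \big|\ 0\leftrightarrow z\big]\le C(N/L)^{d-2}.$$

THEOREM 2.3. *Let $G$ be finite with $m$ edges and $c\equiv1$, and define $\gamma$ with $H=G$. Let $Z$ be a nonempty set of vertices disjoint from $\partial$, and let $R$ be the effective resistance between $Z$ and $\partial$. For $0<h\le1$, let $D_h\in[0,\infty]$ be the least length of a path from $\partial$ to $Z$ in $\{\phi>-h\}$. Then for all $\lambda>0$,*
$$\mathbf P\left[D_h^2>\lambda\,\frac{Rm\sqrt{1+\gamma}}{h}\right]\le\frac{12}{\lambda}+e^{-h^2/(8R)}.$$

Take $G=Q_{2N}$, $\partial=\partial Q_{2N}$ and $Z=Q_N$ with $d\ge3$. Then $R\le CN^{2-d}$, $m\le CN^d$ and $\gamma\le C$, which gives the bound $O(N/\sqrt h)$ stated in the Introduction.

All three theorems come from one exploration. For the facts about electrical networks used below, see [15]. Fix a vertex $o$ and a number $h>0$. Let $\psi$ be the free field with value $h$ at $o$ and value $0$ on $\partial$ and at infinity. Here we allow $\partial=\varnothing$ even when $G$ is finite. Let $D(x)$ be the least length of a path from $o$ to $x$ on which $\psi>0$. Define the *explored set* and its *front* by
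$$B_t:=\overline{\{x;\ D(x)\le t\}},\qquad F_t:=\{x;\ D(x)=t\}.$$
The field is nonnegative on $B_t$, and it vanishes at every boundary point of $B_t$ outside the finite set $F_t$. Let $\mathcal F_t$ be generated by $B_t$ and the restriction of $\psi$ to $B_t$.

The set $B_t$ is compact and connected. For each open set $U$, the event $\{B_t\subset U\}$ is determined by the field on $U$. Hence the strong Markov property applies ([13], Section 3; see also [8], Section 2). It says that given $\mathcal F_t$, the field is Gaussian with the following mean and covariance. The mean $f_t$ equals $\psi$ on $B_t\cup\partial$ and elsewhere is the harmonic extension with value $0$ at infinity. The covariance $g_t$ is the Green function of the cable system with $B_t\cup\partial$ grounded.

Let $\mu$ be a probability measure whose support is a finite set of vertices outside $\partial\cup\{o\}$. Let $\tau\in(0,\infty]$ be the minimum of $D$ on that support. Write $\mu(\psi):=\sum_x\mu(x)\psi(x)$ and put
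$$M_t:=\mathbf E[\mu(\psi)\mid\mathcal F_t],\qquad V_t:=\operatorname{Var}(\mu(\psi)\mid\mathcal F_t).$$
Let $\nu_t(x)$ be the probability that Brownian motion started from $\mu$ first hits $B_t\cup\partial$ at $x$. For finite $t\le\tau$, the field vanishes at all points charged by $\nu_t$ except those of the front. Thus
$$M_t=\sum_{x\in F_t}\nu_t(x)\psi(x). \tag{2.4}$$

LEMMA 2.1. *The process $M$ is a continuous martingale with quadratic variation $\langle M\rangle_t=V_0-V_t$. Almost surely, $V$ is locally Lipschitz and, for almost every $t<\tau$,*
$$-V_t'=\sum_{x\in F_t}\frac{\nu_t(x)^2}{c(x)}. \tag{2.5}$$

PROOF. Restrict attention to a bounded interval of times. Only finitely many edges can then be explored, and the constants in this proof may depend on them.

Let $s<t$. Each $x\in B_t$ is within distance $t-s$ of $B_s$. Since $g_s(x,x)$ is an effective resistance, we get $g_s(y,x)\le g_s(x,x)\le C(t-s)$ for all $y$. Stopping the motion when it hits $B_t\cup\partial$ gives
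$$0\le V_s-V_t=\sum_{x,y}\nu_t(x)\,g_s(x,y)\,\mu(y)\le C(t-s)$$
and
$$M_t-M_s=\sum_x\nu_t(x)\,[\psi(x)-f_s(x)].$$
From $x\in B_t$, the probability of moving a distance $\sqrt{t-s}$ before hitting $B_s\cup\partial$ is at most $C\sqrt{t-s}$, by comparison of resistances. Since $\psi$ is continuous, $\psi-f_s$ tends to $0$ uniformly on $B_t\cup\partial$ as $t-s\to0$. Therefore $M$ is continuous. As $M_t^2+V_t=\mathbf E[\mu(\psi)^2\mid\mathcal F_t]$ is a martingale, we have $\langle M\rangle_t=V_0-V_t$.

On each edge, the explored part consists of at most two segments, one from each end. Each grows at unit speed until it meets a zero of $\psi$, the other segment or the far vertex. Only finitely many such segments start or stop growing in our interval of times. Let $t<\tau$ be any other time at which $V$ is differentiable.

By Thomson's principle, $V_t$ is the least energy of a flow from $\mu$ to $B_t\cup\partial$ and infinity. Each $x\in F_t$ is the end of one unexplored segment of an edge. If the other end of that segment lies in $B_t\cup\partial$, then the segment carries no current and $\nu_t(x)=0$. Otherwise, the minimizing flow sends current $\nu_t(x)$ through it, and its resistance decreases at rate $1/c(x)$. Nothing else in the network changes near time $t$. We may therefore use the same currents at a nearby time $s$, obtaining
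$$V_s\le V_t-(s-t)\sum_{x\in F_t}\nu_t(x)^2/c(x).$$
This holds for $s$ on both sides of $t$, which proves (2.5). □

Until $M$ first vanishes, define
$$\Lambda_t:=\int_0^t\frac{d\langle M\rangle_s}{M_s^2}.$$
The next lemma is an analogue of the length–area inequality, in which $\Lambda$ plays the role of the effective resistance. In it, $W$ is computed with $\psi$ in place of $\phi$.

LEMMA 2.2. *On the event $\tau<\infty$, we have a.s. that $M>0$ on $[0,\tau]$ and*
$$\tau^2\le\Lambda_\tau\,W(B_\tau).$$

PROOF. Choose a shortest path in $\{\psi>0\}$ from $o$ to the support of $\mu$. For $t\le\tau$, let $x$ be its point in $F_t$. The part of the path beyond $x$ avoids $B_t\cup\partial$, so $\nu_t(x)>0$. Hence $M_t>0$ by (2.4).

Put $w_t:=\sum_{x\in F_t}c(x)\psi(x)^2$. Since the front moves at unit speed, $\int_0^\tau w_t\,dt=W(B_\tau)$. By (2.4), (2.5) and the Cauchy–Schwarz inequality, $M_t^2\le -V_t'\,w_t$ for almost every $t<\tau$. In other words, $\Lambda_t'w_t\ge1$. A second application of the Cauchy–Schwarz inequality gives
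$$\tau\le\int_0^\tau\sqrt{\Lambda_t'w_t}\,dt\le\sqrt{\Lambda_\tau W(B_\tau)}. \qquad\square$$

LEMMA 2.3. *We have $\mathbf E\big[\sqrt{M_\tau}\,e^{\Lambda_\tau/8};\ \tau<\infty\big]\le\sqrt{M_0}$.*

PROOF. By Lemma 2.2, we may assume that $M_0>0$. While $M$ is positive, Itô's formula gives
$$d\big(M^{1/2}e^{\Lambda/8}\big)=\tfrac12M^{-1/2}e^{\Lambda/8}\,dM .$$
Stop this process at $\tau\wedge\sigma_k$, where $\sigma_k:=k\wedge\inf\{t;\ M_t\le1/k\}$. The result is a nonnegative local martingale, so its terminal value has mean at most $\sqrt{M_0}$. On the event $\tau<\infty$, Lemma 2.2 and continuity show that $\sigma_k>\tau$ for all large $k$. Fatou's lemma finishes the proof. □

PROOF OF THEOREM 2.1. Condition on $\phi(o)=h$. By symmetry, we may assume that $h>0$. Take $\mu$ to be the point mass at $z$. Then $M_0=h\,g(o,z)/g(o,o)$. On the event $o\leftrightarrow z$, we have $\tau=D(o,z)$, $M_\tau=\phi(z)$ and $W(B_\tau)=W(B(o,z))$. Put $\rho:=\rho(o,z)$ and
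$$Y:=\frac{\phi(z)/\sqrt{g(z,z)}}{\phi(o)/\sqrt{g(o,o)}},$$
which is positive when $o\leftrightarrow z$. Combine Lemmas 2.2 and 2.3, multiply by $h^{-1/2}(g(o,o)/g(z,z))^{1/4}$, and average over $\phi(o)$. This yields
$$\mathbf E\left[\sqrt Y\exp\left(\frac{D(o,z)^2}{8\,W(B(o,z))}\right);\ o\leftrightarrow z\right]\le\sqrt\rho. \tag{2.6}$$

The inequality remains true when $B(o,z)$ is replaced by the larger set $K(o)$. The exponential is then symmetric in $o$ and $z$, so the same bound holds with $1/Y$ in place of $Y$. Averaging the two bounds and using $\sqrt Y+1/\sqrt Y\ge2$ proves (2.2).

The ratio $Y$ has the Cauchy density
$$\frac{\sqrt{1-\rho^2}}{\pi(1-2\rho y+y^2)},$$
which is at most $4/\pi$ on $[0,1/2]$. Hence $\mathbf P[0<Y<e^{-s}]\le2e^{-s}$ for all $s>0$. On the part of the event in (2.3) where $Y\ge e^{-s}$, the integrand in (2.6) is at least $e^{-s/2}e^{3s/2}=e^s$. That part therefore has probability at most $e^{-s}$, and (2.3) follows. □

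To pass to Theorem 2.2, we need to bound the duration of a cluster. We do so by comparing it with the fluctuations of the integral of the field, in the spirit of [16].

LEMMA 2.4. *For every vertex $o\notin\partial$ and every $s>0$,*
$$\mathbf P\left[\int_{K(o)\cap H}|\phi|>\sqrt{2sT}\right]\le2e^{-s}.$$

PROOF. Reveal $\phi(o)$ and, if it is positive, explore from $o$ until time $t$. Since $f_t\ge0$ everywhere, the conditional law of $\int_H\phi$ is Gaussian with mean at least $\int_{B_t\cap H}\phi$. Its unconditional law is centered Gaussian with variance $T$. Therefore
$$\mathbf P\left[\phi(o)>0,\ \int_{B_t\cap H}\phi>\sqrt{2sT}\right]\le2\,\mathbf P\left[\int_H\phi>\sqrt{2sT}\right]\le e^{-s}.$$
Let $t\to\infty$ and add the symmetric case $\phi(o)<0$. □

PROOF OF THEOREM 2.2. The set $H$ has at most $2m$ vertices. By (2.3), outside an event of probability $12m^2e^{-s}$, all connected pairs of them satisfy
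$$D(o,z)^2\le12\,s\,W(B(o,z)).$$

At a given vertex of $H$, the probability that $|\phi|>\sqrt{2s\gamma}$ is at most $e^{-s}$. A standard Brownian bridge exceeds $\sqrt{s/2}$ in absolute value with probability at most $2e^{-s}$. Thus, outside an event of probability $4me^{-s}$,
$$\Phi:=\max_H|\phi|\le\sqrt{2s}\,\big(\sqrt\gamma+\tfrac12\big)\le\sqrt{\tfrac52\,s(1+\gamma)}.$$

By Lemma 2.4, outside another event of probability $4me^{-s}$, we have $\int_{K(o)\cap H}|\phi|\le\sqrt{2sT}$ for all vertices $o\in H\setminus\partial$.

Suppose that none of these three events occurs and that $B(o,z)\subset H$. Then
$$W(B(o,z))\le\min\big\{\Phi^2|B(o,z)|,\ \Phi\sqrt{2sT}\big\}.$$
Hence $D(o,z)^2$ is at most $30s^2(1+\gamma)|B(o,z)|$, and also at most $12\sqrt5\,s^2\sqrt{(1+\gamma)T}$. Both numerical constants are less than $36$. □

PROOF OF COROLLARY 2.1. Let $H$ consist of the edges of $Q_N$. Whether or not $\partial Q_N$ is grounded, we have $g(x,y)\le C(1+|x-y|)^{2-d}$. Thus
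$$\gamma\le C,\qquad m\le CN^d,\qquad T\le CN^{d+2}.$$
Apply Theorem 2.2 with $s$ a large multiple of $\log N$, so that the exceptional probability is smaller than any prescribed power of $N$. This proves (ii).

For (i), let $z$ be a vertex of $\partial Q_N$ that is nearest to $0$ within $K(0)$. Then $B(0,z)\subset H$, so the theorem applies to this pair. By (2.1), the conditioning multiplies the exceptional probability by at most $CN^{d-2}$.

For (iii), keep only those loops of the soup in $\mathbb Z^d$ that lie in $Q_L$ and avoid $\partial Q_L$. They form the soup of the grounded box. Let $g_L$ be its Green function and $\rho_L$ the corresponding correlation of $0$ and $z$. Since $g(0,z)-g_L(0,z)\le CL^{2-d}$ and $g_L(x,x)\le g(0,0)$, we have $\rho_L\ge\rho(0,z)-CL^{2-d}$. Moreover, $\rho(0,z)$ is bounded away from $1$. By (2.1), the probability that $0$ and $z$ are connected in the full soup but not in the smaller one is at most $CL^{2-d}$.

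By (ii), the probability that they are connected in the smaller soup at distance more than $CL^{(d+2)/4}\log L$ is at most $L^{2-d}$. Adding loops can only decrease distances. Dividing by $\mathbf P[0\leftrightarrow z]$, which is of order $N^{2-d}$, gives (iii). □

PROOF OF THEOREM 2.3. Identify $\partial$ to a single vertex $o$ and explore $\psi:=\phi+h$ from $o$. There is now no other grounded vertex. Let $\mu$ be the distribution with which the unit current from $Z$ to $o$ leaves $Z$. Then $M_0=h$, $V_0=R$ and $D_h\le\tau$.

Since $\langle M\rangle\le R$, the exponential inequality for continuous martingales gives
$$\mathbf P\big[\inf_t M_t\le h/2\big]\le e^{-h^2/(8R)}.$$
Off this event, $\tau$ is finite: otherwise the front would be empty for $t>m$, and (2.4) would give $M_t=0$. Also $\Lambda_\tau\le4R/h^2$. Writing $B:=B_{m+1}$, we obtain from Lemma 2.2 that
$$D_h^2\le4R\,W(B)/h^2. \tag{2.7}$$

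It remains to bound the mean of $W(B)$. Given $\mathcal F_{m+1}$, the field outside $B$ is centered Gaussian, while $\psi\ge0$ on $B$. Hence, for every point $x$,
$$\mathbf E\big[\psi(x)^2;\ x\in B\big]=\mathbf E\big[\psi(x)\,|\psi(x)|\big]=\int_0^h2\,\mathbf E|u+\phi(x)|\,du\le h^2+2h\sqrt{g(x,x)}.$$
Since $g(x,x)\le\gamma+1/4$ and $h\le1$, integration over $x$ gives $\mathbf E[W(B)]\le3mh\sqrt{1+\gamma}$. Markov's inequality and (2.7) complete the proof. □
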